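\documentclass[prd,twocolumn,floats,floatfix,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb,bm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bw}{\bar{w}}

\begin{document}

\title{Multi-fluid cosmology: The final state of relative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluids that flow through one another make the Universe expand
anisotropically. Numerical work has shown that, for coupled matter and
radiation, this can be a passing Bianchi I epoch. We determine exactly when
the anisotropy passes, and what the final state is when it does not. The
analysis covers any number of fluids, flows at arbitrary angles, initial
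shear of any size, and a broad class of variational equations of state with
cross-constituent coupling and entrainment. We prove that a solution which
expands forever isotropizes if and only if its softest constituent has
$w\le1/3$, or the conserved fluid momenta all vanish, or these momenta span
three dimensions. In every case we obtain the late-time expansion exponents
in closed form. For sufficiently stiff matter they are generically
$(5,3,1)/7$, $(3,3,1)/5$ and $(1,1,1)/2$ for collinear, coplanar and fully
three-dimensional flows. The coupled matter and radiation model returns to
the Einstein--de Sitter form, with a normalized shear inversely proportional
to the scale factor. The special case of two uncoupled fluids proves the
conjectures of Sandin and Uggla, and of Sandin, on the global future
attractors.
\end{abstract}

\maketitle

\section{Introduction}

The constituents of the Universe need not share a rest frame. When they do
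not, their relative motion generates anisotropic stress, and the simplest
geometry that can accommodate them is of Bianchi type I. Since the observed
expansion is very nearly isotropic, one would like to know whether such a
departure from the Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) form
corrects itself.

Comer, Peter and Andersson \cite{CPA} studied this question in Carter's
variational multi-fluid theory \cite{Carter,AC}. They coupled a matter fluid
to a radiation fluid, took the two flows to be anti-aligned and the metric
to be diagonal, and integrated the equations from an isotropically expanding
initial state. The shear grew during the transition to matter domination and
then decayed. Among the extensions they left open were additional
constituents and flows at arbitrary angles.

The most complete earlier analysis concerns two \emph{uncoupled} fluids with
linear equations of state. Let $w$ be the smaller of the two ratios of
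pressure to energy density. For unequal ratios, Sandin and Uggla \cite{SU}
found isotropization when $w\le1/3$ and proved that it fails when $w>1/3$.
They also found the anisotropic fixed points, with bifurcations at $w=1/2$,
$5/9$ and $3/5$. That these are global attractors was left as a set of
conjectures, supported by linear stability and simulations. Sandin
\cite{Sandin} treated equal ratios, proved isotropization for dust, and
stated the corresponding Conjectures 4.1--4.3. To our knowledge these
conjectures have remained open.

Later work has taken other directions. Several fluids in slow relative
motion were considered in Ref.~\cite{CMV}, and a velocity-dependent
interaction was recently studied to first order in the anisotropy \cite{MR}.
Nonlinear future stability of tilted two-fluid solutions is known in the
presence of a positive cosmological constant \cite{FMO}, which itself
removes the shear. For collisionless matter, isotropization results for
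diagonal metrics and for small data can be found in Refs.~\cite{HUV,LNT}.

Here we solve the late-time problem without a cosmological constant, for any
number of interacting fluids and with no restriction on the size of the
shear. The final expansion rates depend only on $w$, on the dimension of the
space spanned by the fluid momenta, and on whether certain conserved
components of the shear vanish. Two fluids always have collinear momenta, so
they see only part of this picture. Three fluids give new anisotropic
attractors, with a new bifurcation at $w=3/7$. Four or more fluids
generically isotropize for every $0\le w<1$, so the threshold $w=1/3$
disappears.

Our method draws on three existing ideas. We use the triangular metric
variables of cosmological billiards, in which off-diagonal shear acts as a
potential wall \cite{DHN}. Our monotone function is of the Hamiltonian type
explained by Heinzle and Uggla \cite{HU}. The attractor is selected by a
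convex-hull condition, as it is for scalar fields with exponential potentials
\cite{STT}. The energy of tilted, interacting fluids is not a sum of
exponentials, however. The main step is to show that an exact evolution
identity and a few one-sided bounds can take the place of that structure.

The paper is arranged as follows. Section~\ref{sec:eqs} reduces the fluid
and Einstein equations in a frame adapted to the flows.
Section~\ref{sec:matter} specifies the equations of state and establishes
global existence for the models of interest. Section~\ref{sec:late} states
and proves the classification, and applies it to the models of
Refs.~\cite{CPA,SU,Sandin}. We close in Sec.~\ref{sec:close}, and an
appendix deals with two exceptional parameter values.

\section{Bianchi I Cosmologies with Oblique Flows}
\label{sec:eqs}

We set $8\pi G=c=1$ and consider the metric
\begin{equation}
\dd s^2=-\dd t^2+g_{ij}(t)\,\dd x^i\dd x^j ,
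\end{equation}
where $g_{ij}$ need not be diagonal. We write
\begin{equation}
V=a^3=\sqrt{\det g},\quad
\theta^i{}_j=\tfrac12 g^{ik}\dot g_{kj},\quad \Theta=\tr\theta .
\end{equation}
The shear $\sigma$ is the trace-free part of $\theta$, and its
Hubble-normalized magnitude is given by
$\Sigma^2=3\tr(\sigma^2)/(2\Theta^2)$. A solution is said to
\emph{isotropize} if $\Sigma\to0$. We always assume $\Theta(t_0)>0$. The
letter $C$ denotes positive constants that may depend on the solution but
not on time.

\subsection{The Multi-fluid Equations}

There are finitely many future-directed timelike currents $n^\mu_\x$,
labelled by a constituent index $\x$. The master function $\Lambda$ depends
smoothly on $n_\x^2=-n^\mu_\x n_{\x\mu}$ and
$n_{\x\y}^2=-n^\mu_\x n_{\y\mu}$ \cite{Carter,AC}. The momenta are
\begin{equation}
\mu^\x_\nu=\frac{\partial\Lambda}{\partial n_\x^\nu}
=\sum_\y\cM^{\x\y}n_{\y\nu}.
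\end{equation}
The symmetric inertia matrix $\cM$ has diagonal entries
$\cB^\x=-2\partial\Lambda/\partial n_\x^2$. Its off-diagonal entries
$-\partial\Lambda/\partial n_{\x\y}^2$ describe entrainment. With
$\rho\equiv-\Lambda$, the stress-energy tensor is
\begin{equation}
T^\mu{}_\nu=\Psi\delta^\mu{}_\nu+\sum_\x n^\mu_\x\mu^\x_\nu,\quad
\Psi=-\rho-\sum_\x n_\x^\nu\mu^\x_\nu .
\end{equation}

Let $\nu_\x=n^t_\x$, let $\bm j_\x$ be the spatial part of the current, and
put $v_\x=|\bm j_\x|/\nu_\x$ and $\gamma_\x=(1-v_\x^2)^{-1/2}$. For
homogeneous fields the equations $\nabla_\mu n_\x^\mu=0$ and
$n_\x^\mu\nabla_{[\mu}\mu^\x_{\nu]}=0$ integrate to
\begin{equation}
V\nu_\x=\cN_\x,\qquad \mu^\x_i=p^\x_i , \label{quad}
\end{equation}
with constant $\cN_\x>0$ and constant covectors $p^\x$. Their norms $|p^\x|$
are taken with $g^{ij}(t)$. The spatial stress is
$\Psi\delta^i{}_j+K^i{}_j$, where
\begin{equation}
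K^i{}_j=\sum_\x j_\x^i\,p^\x_j=\sum_{\x,\y}\cM^{\x\y}j_\x^i\,j_{\y j}.
\label{K}
\end{equation}
The energy density $E=-T^t{}_t$ satisfies
\begin{equation}
E=\rho+\tr K,\qquad E+\Psi=\sum_{\x,\y}\cM^{\x\y}\nu_\x\nu_\y . \label{E}
\end{equation}

We call $r=\dim\operatorname{span}\{p^\x\}$ the \emph{rank} of the flow. It
is conserved. The momentum constraint reads $\sum_\x\cN_\x p^\x=0$, so $r$
is smaller than the number of fluids.

\subsection{The Einstein Equations in an Adapted Frame}

The remaining Einstein equations are
\begin{align}
\tfrac12\left[\Theta^2-\tr(\theta^2)\right]&=E, \label{ham}\\
\frac{\dd}{\dd t}\left(V\theta^i{}_j\right)
&=V\left[K^i{}_j+\tfrac12(\rho-\Psi)\delta^i{}_j\right]. \label{evol}
\end{align}
The first is equivalent to $\Sigma^2=1-3E/\Theta^2$.

Choose linear coordinates in which the momenta span
$\dd x^1,\dots,\dd x^r$. Then $K^i{}_j=0$ for $j>r$, so $V\theta^i{}_j$ is
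constant whenever $j>r$ and $i\ne j$. For $r=1$ or $2$ we use the remaining
coordinate freedom as follows.

If $r=2$, a linear change of $(x^1,x^2)$ sets $V\theta^1{}_3=0$. This leaves
the constant $c_2=V\theta^2{}_3$.

If $r=1$, a linear change of $(x^2,x^3)$ sets $V\theta^1{}_3=0$. This leaves
$c_1=V\theta^1{}_2$ and $c_2=V\theta^2{}_3$. When $c_1=0$, the plane spanned
by $\partial_2$ and $\partial_3$ is invariant under $\theta$. We then
diagonalize $\theta(t_0)$ on this plane, so that $c_2=0$ as well.

We call these constants the \emph{twists}. They are non-zero for generic
initial shear.

Now write $g=F^TF$, with $F$ lower triangular and diagonal entries
$\ex^{\beta_a}$. Indices $a,b$ refer to the orthonormal coframe
$F^a{}_i\dd x^i$, and we do not sum over them implicitly. In this frame
$K_{ab}=0$ unless $a,b\le r$. Conjugating $\theta^i{}_j$ by $F$ gives, for
$r=1,2$,
\begin{equation}
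\theta_{13}=0,\quad
V\theta_{a,a+1}=c_a\ex^{\beta_a-\beta_{a+1}}\quad(r\le a\le2).
\label{twist}
\end{equation}

The frame components $\theta_{ab}$ form the symmetric part of the lower
triangular matrix $\dot FF^{-1}$. Hence
$H_a\equiv\theta_{aa}=\dot\beta_a$ and $\dot FF^{-1}=\theta+R$, where $R$ is
antisymmetric with $R_{ab}=\theta_{ab}$ for $a>b$. Equation~(\ref{evol})
becomes
\begin{equation}
\frac1V\frac{\dd}{\dd t}(V\theta_{ab})
=K_{ab}+\tfrac12(\rho-\Psi)\delta_{ab}+[R,\theta]_{ab}, \label{frame}
\end{equation}
and the diagonal entries of the commutator are
\begin{equation}
[R,\theta]_{aa}=2\sum_{b<a}\theta_{ab}^2-2\sum_{b>a}\theta_{ab}^2 .
\label{comm}
\end{equation}

\section{A Class of Interacting Fluids}
\label{sec:matter}

We call the matter \emph{admissible with index $w$}, where $0\le w<1$, if
there are constants $\delta,\kappa>0$ and $w'\ge w$ such that the following
hold along the solution:
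\begin{enumerate}
\item[(i)] $\cB^\x>0$, and
$\sum\cM^{\x\y}z_\x z_\y\ge\delta\sum\cB^\x z_\x^2$ for all real $z_\x$;
\item[(ii)] $\rho>0$ and $w\rho\le\Psi\le w'\rho$;
\item[(iii)] $\cB^\x\ge\kappa\,n_\x^{w-1}$ for at least one fluid.
\end{enumerate}
Condition (i) requires the inertia to be uniformly positive, and it allows
entrainment of either sign. The other two say that the mixture is never
softer than $w$ and that one constituent is that soft.

By (i), $K$ is positive semidefinite, so $E\ge\rho>0$. Equation~(\ref{E})
then gives
\begin{equation}
(1+w')E\ge E+\Psi\ge\delta\sum_\x\cB^\x\nu_\x^2 . \label{coerc}
\end{equation}
For the fluid in (iii) we have $\cB^\x\nu_\x^2\ge\kappa\nu_\x^{1+w}$,
because $n_\x\le\nu_\x$. Positivity of $\cM$ also gives
$|p^\x|\le\sum_\y(\cB^\x\cB^\y)^{1/2}\nu_\y$. Together with the
Cauchy--Schwarz inequality, these facts yield
\begin{equation}
V^{-(1+w)}\le CE,\qquad \sum_\x\nu_\x|p^\x|\le CE . \label{lower}
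\end{equation}

Next we ask when a solution lasts forever. Suppose, in addition, that
\begin{enumerate}
\item[(iv)] every fluid obeys $\cB^\x\ge\kappa_\x n_\x^{w_\x-1}$ for some
$\kappa_\x>0$ and $w_\x<1$, and the Jacobian of the map
$\{\bm j_\x\}\mapsto\{p^\x\}$ at fixed $\nu_\x$ is invertible for all
timelike currents with $\nu_\x\le\nu_\x(t_0)$.
\end{enumerate}
Then the solution exists for all $t\ge t_0$. To see this, note that
Eq.~(\ref{ham}) keeps $\Theta$ positive, while
\[
\dot\Theta=-\tr(\theta^2)-\tfrac12(E+3\Psi+\tr K)<0 .
\]
Thus $E\le\Theta^2/3$ and $\tr(\theta^2)\le\Theta^2$ are bounded. On a
bounded time interval, $g$, $g^{-1}$, $\nu_\x$ and $1/\nu_\x$ are therefore
bounded. Equation~(\ref{coerc}) bounds each $\cB^\x$, and (iv) then keeps
each $n_\x$ away from zero. The state stays in a compact set on which the
equations are a regular system of ordinary differential equations, so the
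solution can be continued.

A large family satisfying (i)--(iv) is
\begin{align}
\rho={}&\sum_\x\kappa_\x n_\x^{1+w_\x}
+\sum_A\kappa_A\prod_\x n_\x^{\alpha_{A\x}}\nonumber\\
&+\kappa_{\rm e}\Big(\sum_{\x,\y}M_{\x\y}n_{\x\y}^2\Big)^{\alpha/2},
\label{family}
\end{align}
where $n_{\x\x}\equiv n_\x$. Here $\kappa_\x>0$, $0\le w_\x<1$ and
$w=\min w_\x$. The constants $\kappa_A$, $\kappa_{\rm e}$ and $\alpha_{A\x}$
are non-negative, and $M$ is positive definite with non-negative entries.
The degrees $\sum_\x\alpha_{A\x}$ and $\alpha$ lie in $[1+w,2]$. There is no
limit on the strength of the couplings.

Indeed, $\cM$ is a positive diagonal matrix plus a non-negative multiple of
$M$, which gives (i). A term of degree $k$ contributes $k-1$ times itself to
$\Psi$, which gives (ii). The first sum supplies the lower bounds on
$\cB^\x$. Finally, the Jacobian in (iv) is the Hessian of $-\rho$ with
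respect to the $\bm j_\x$. The quantities $n_\x^2=\nu_\x^2-|\bm j_\x|^2$ and
$\sum M_{\x\y}n_{\x\y}^2$ are concave in these variables. Each term of
(\ref{family}) is a product of their non-negative powers with total exponent
at most one, and so is concave too. The first sum has a negative definite
Hessian, and (iv) follows.

The matter and radiation model of Ref.~\cite{CPA} has particle density $n$,
entropy density $s$, and
\begin{equation}
\rho=mn+\kappa_\s s^{4/3}+\kappa_{\n\s}n^{\sigma_\n}s^{\sigma_\s},
\label{cpa}
\end{equation}
with $\sigma_\n,\sigma_\s\ge1$. For $\kappa_{\n\s}\ge0$ it is admissible
with $w=0$, and it obeys the lower bounds in (iv). Its coupling can have
degree greater than two, so the Jacobian needs a separate check.

Without entrainment, $|p^\x|=\mu^\x\gamma_\x v_\x$ with
$\mu^\x=\partial\rho/\partial n_\x$. The Jacobian equals $\cB^\x$ in the
directions transverse to $\bm j_\x$. In the longitudinal directions,
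\[
\dd\ln|p^\x|=\sum_\y\left(\delta_{\x\y}-\cC_{\x\y}v_\y^2\right)
\gamma_\y^2\,\dd\ln|\bm j_\y| ,
\]
where $\cC_{\x\y}=\partial\ln\mu^\x/\partial\ln n_\y$. Put
$\chi=1-m/\mu^\n$ and $b=\max(1/3,\sigma_\s-1)$. All four coefficients are
non-negative, with
\begin{gather*}
\cC_{\n\n}=(\sigma_\n-1)\chi,\qquad\cC_{\n\s}=\sigma_\s\chi,\\
\cC_{\s\s}\le b,\qquad\cC_{\s\n}\le\sigma_\n .
\end{gather*}
Since $\chi$ is non-decreasing in $n$ and $s$, it never exceeds its value
$\chi_0$ at $n=\nu_\n(t_0)$, $s=\nu_\s(t_0)$. So (iv) holds if $b<1$ and
\begin{equation}
\left[1-(\sigma_\n-1)\chi_0\right](1-b)>\sigma_\n\sigma_\s\chi_0 .
\label{small}
\end{equation}
For the choice $\sigma_\n=\sigma_\s=1.1$ of Ref.~\cite{CPA}, it is enough
that $\chi_0\le1/2$, whatever the initial shear.

\section{Late-time Evolution}
\label{sec:late}

The conserved quantities determine a critical index $w_c$:
\begin{equation}
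\begin{array}{l|c}
\text{class of solution}&w_c\\ \hline
r=0,\ \text{or } r=1 \text{ with } c_1=0&1\\
r=1,\ c_1\ne0,\ c_2=0&3/5\\
r=1,\ c_1c_2\ne0&5/9\\
r=2,\ c_2=0&1/2\\
r=2,\ c_2\ne0&3/7\\
r=3&1/3
\end{array}
\end{equation}
We set $\bw=\min(w,w_c)$ and $\ell=1-\bw$. Every solution belongs to exactly
one row of Table~\ref{tab}, which assigns to it a vector $\xi$ with
$\xi_1+\xi_2+\xi_3=2$. We call a solution \emph{exceptional} if it is in row
B$'$ with $w=5/9$, or in row C$'$ with $w=3/7$.

\begin{table*}
\caption{The final states. The expansion exponents are $\xi_a/(1+\bw)$.
Weights $\lambda_I$ that are not listed are zero.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
Row&Conditions&$\xi$&Weights&$\Sigma_\infty^2$\\ \hline
F&$r=0$ or $w\le\frac13$&$\frac23(1,1,1)$&$\lambda_\rho=\frac43$&$0$\\[4pt]
F$'$&$r=3$, $w>\frac13$&$\frac23(1,1,1)$&
$\lambda_1=\lambda_2=\lambda_3=\frac49$&$0$\\[4pt]
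A&$r=1$, $w>\frac13$,&$(2w,\,1-w,\,1-w)$&
$\lambda_\rho=2\ell$, $\lambda_1=\ell(3w-1)$&$\frac14(3w-1)^2$\\
&and $c_1=0$ or $w\le\frac12$&&&\\[4pt]
B&$r=1$, $c_1\ne0$, $w>\frac12$,&$(2\bw,\,3\bw-1,\,3-5\bw)$&
$\lambda_\rho=2(3-5\bw)$, $\lambda_1=\ell(15\bw-7)$,&
$\frac14(3\bw-1)(15\bw-7)$\\
&and $c_2=0$ or $w<\frac59$&&$\lambda_{12}=2\ell(2\bw-1)$&\\[4pt]
B$'$&$r=1$, $c_1c_2\ne0$, $w\ge\frac59$&$\frac29(5,3,1)$&
$\lambda_1=\frac{72}{81}$, $\lambda_{12}=\frac{16}{81}$,
$\lambda_{23}=\frac4{81}$&$\frac13$\\[4pt]
C&$r=2$, $w>\frac13$,&$(2\bw,\,2\bw,\,2-4\bw)$&
$\lambda_\rho=4(1-2\bw)$,&$(3\bw-1)^2$\\
&and $c_2=0$ or $w<\frac37$&&$\lambda_1=\lambda_2=2\ell(3\bw-1)$&\\[4pt]
C$'$&$r=2$, $c_2\ne0$, $w\ge\frac37$&$\frac27(3,3,1)$&
$\lambda_1=\frac{24}{49}$, $\lambda_2=\frac{32}{49}$,
$\lambda_{23}=\frac4{49}$&$\frac17$
\end{tabular}
\end{ruledtabular}
\end{table*}

\medskip
\noindent\textbf{Theorem.} \emph{Consider an expanding solution whose matter
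is admissible with index $w$, and which exists for all $t\ge t_0$ (as it
does under condition (iv)). As $t\to\infty$ the following hold.}

\emph{(a) The expansion rates satisfy $tH_a\to\xi_a/(1+\bw)$.}

\emph{(b) If the solution is not exceptional, then
$\Sigma^2\to\Sigma^2_\infty$ and $(1+\bw)^2t^2\theta_{ab}^2\to\lambda_{ab}$
for $a<b$. If it is exceptional, the limit points of $\Sigma^2$ lie in
$[2/9,1/3]$ for row B$'$ and in $[4/49,1/7]$ for row C$'$. For uncoupled
fluids with linear equations of state, $\Sigma^2$ converges in the
exceptional cases too.}

\emph{(c) The solution isotropizes if and only if $w\le1/3$, $r=0$ or
$r=3$.}

\emph{(d) If $w<1/3$, then $t^{-4/[3(1+w)]}g_{ij}$ tends to a positive
definite matrix, and $\Sigma=O(a^{3w-1})$.}
\medskip

\subsection{Preliminaries: The Energy Channels}

For vectors in $\mathbb R^3$ define $S(\eta)=\eta_1+\eta_2+\eta_3$ and
\begin{equation}
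\langle\eta,\eta'\rangle=\tfrac12\Big[S(\eta)S(\eta')
-\sum_a\eta_a\eta'_a\Big].
\end{equation}
This form has signature $(+,-,-)$. We split the energy into non-negative
\emph{channels} $\varepsilon_I$, and attach a linear form $f_I$ to each:
\begin{equation}
\begin{array}{lll}
\varepsilon_\rho=\rho,&f_\rho(\eta)=\frac12(1-w)S(\eta),&\\[3pt]
\varepsilon_a=K_{aa},&f_a(\eta)=\frac12[S(\eta)-\eta_a]&(a\le r),\\[3pt]
\varepsilon_{ab}=\theta_{ab}^2,\ &f_{ab}(\eta)=\eta_a-\eta_b&(a<b).
\end{array}
\end{equation}
Off-diagonal channels that vanish identically by Eq.~(\ref{twist}) are
omitted.

Let $H=(H_1,H_2,H_3)$ and $\Delta=\Psi-w\rho\ge0$. The constraint
(\ref{ham}) and the diagonal part of Eq.~(\ref{frame}) now read
\begin{align}
\langle H,H\rangle&=\sum_I\varepsilon_I, \label{id1}\\
\frac1V\frac{\dd}{\dd t}\big(V\langle\eta,H\rangle\big)
&=\sum_If_I(\eta)\varepsilon_I-\tfrac12S(\eta)\Delta, \label{id2}
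\end{align}
for every constant vector $\eta$. To obtain the second identity, multiply
the $aa$ equation by $[S(\eta)-\eta_a]/2$, sum over $a$, and use
Eq.~(\ref{comm}). Both identities are exact, whatever the interactions.

We call a channel \emph{anchored} if
\begin{equation}
\ex^{2f_I(\beta)}\le CV^2\langle H,H\rangle . \label{anchor}
\end{equation}
The channel $\rho$ is anchored by the first bound in (\ref{lower}), since
$\ex^{2f_\rho(\beta)}=V^{1-w}$. For $a\le r$, the covector $\dd x^a$ is a
fixed linear combination of the $p^\x$, and its $a$th frame component is
$\ex^{-\beta_a}$. Hence $\ex^{-\beta_a}\le C\sum_\x|p^\x|$. The second bound
in (\ref{lower}) then anchors the channel $a$, since
$\ex^{2f_a(\beta)}=V\ex^{-\beta_a}$. A channel carrying a non-zero twist is
anchored by Eq.~(\ref{twist}).

We need three properties of Table~\ref{tab}.

\emph{First, $f_I(\xi)\le\ell$ for every channel.} We have
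$f_\rho(\xi)=1-w\le\ell$. In row F, $f_a(\xi)=2/3\le\ell$ whenever $r>0$. In
the other rows $\xi_a=2\bw$ for $a\le r$, so $f_a(\xi)=\ell$. All
$f_{ab}(\xi)$ vanish in rows F and F$'$. In the remaining rows the channel
$13$ is absent, and
\[
\big(f_{12}(\xi),f_{23}(\xi)\big)=
\begin{cases}
(3w-1,\,0)&\text{in A},\\
(\ell,\,8\bw-4)&\text{in B, B}',\\
(0,\,6\bw-2)&\text{in C, C}'.
\end{cases}
\]
The three non-trivial inequalities are $w\le1/2$, $\bw\le5/9$ and
$\bw\le3/7$. Each holds when the corresponding twist is non-zero. We call a
channel \emph{active} if $f_I(\xi)=\ell$.

\emph{Second, the weights are non-negative, and $\lambda_I>0$ only for
channels that are both active and anchored.} This can be read off the table.

\emph{Third, the weights satisfy}
\begin{equation}
\sum_I\lambda_If_I(\eta)=\ell\langle\xi,\eta\rangle
\quad\text{for all }\eta . \label{bal}
\end{equation}
In components this is
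\begin{equation}
\ell\xi_a=\lambda_a+\tfrac12(1-w)\lambda_\rho
+2\sum_{b<a}\lambda_{ba}-2\sum_{b>a}\lambda_{ab}, \label{balc}
\end{equation}
which is checked by substitution, noting that $\lambda_\rho=0$ when $w>\bw$.

Taking $\eta=\xi$ in (\ref{bal}) gives
\begin{equation}
q\equiv\langle\xi,\xi\rangle=\sum_I\lambda_I>0 .
\end{equation}
The table comes from maximizing $\langle\xi,\xi\rangle$ subject to linear
bounds on the $f_I(\xi)$, with the weights playing the part of Lagrange
multipliers. Only the three properties just listed enter the next step.

\subsection{The Monotone Function}

Both $\xi$ and $H$ have positive square and positive sum, so they lie in the
same half of the timelike cone. Therefore
\begin{equation}
\tau=\langle\xi,\beta\rangle/q
\end{equation}
increases with $t$. A prime will denote $\dd/\dd\tau$. Define
\begin{equation}
u=\beta'=H/\dot\tau,\quad e_I=\varepsilon_I/\dot\tau^2,\quad
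d=\Delta/\dot\tau^2 .
\end{equation}
The vector $u-\xi$ is orthogonal to $\xi$. On the plane orthogonal to $\xi$,
the expression $\|\eta\|^2=-\langle\eta,\eta\rangle$ defines a Euclidean
norm. Equation~(\ref{id1}) becomes
\begin{equation}
\sum_Ie_I+\|u-\xi\|^2=q . \label{compact}
\end{equation}
Thus $u$, all the $e_I$, and $d\le(w'-w)e_\rho$ are bounded.

Now consider
\begin{equation}
Z=V\dot\tau\,\ex^{-\ell\tau}.
\end{equation}
Equation~(\ref{id2}) with $\eta=\xi$ gives
$q(\ln V\dot\tau)'=\sum_If_I(\xi)e_I-d$. Using (\ref{compact}), we find
\begin{gather}
(\ln Z)'=-D/q, \label{mono}\\
D=\ell\|u-\xi\|^2+\sum_I[\ell-f_I(\xi)]e_I+d\ge0 . \label{D}
\end{gather}
So $Z$ never increases.

It is also bounded away from zero. By (\ref{bal}), $\ell\tau$ is the convex
combination $\sum_I(\lambda_I/q)f_I(\beta)$, and only anchored channels
occur in it. Hence (\ref{anchor}) and (\ref{compact}) give
\begin{equation}
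\ex^{2\ell\tau}\le CV^2\langle H,H\rangle\le Cq\,V^2\dot\tau^2 .
\end{equation}
It follows that $Z\to Z_\infty>0$ and
\begin{equation}
\int D\,\dd\tau<\infty . \label{intD}
\end{equation}

The range of $\tau$ is infinite. Indeed,
$(\ln\dot\tau)'=\ell-D/q-S(u)$ is bounded, and it equals
$-\dd(1/\dot\tau)/\dd t$. Thus $1/\dot\tau$ grows at most linearly in $t$,
and $\tau\to\infty$.

For general $\eta$, Eq.~(\ref{id2}) reads
\begin{equation}
\langle\eta,u'\rangle+\Big(\ell-\frac Dq\Big)\langle\eta,u\rangle
=\sum_If_I(\eta)e_I-\tfrac12S(\eta)d . \label{ueq}
\end{equation}
In particular $u'$ is bounded. The function $\|u-\xi\|^2$ is then both
integrable and Lipschitz in $\tau$, so it tends to zero:
\begin{equation}
u\to\xi . \label{ulim}
\end{equation}

To return to proper time, put $\Gamma=V\ex^{-\ell\tau}$. Then
$\dd t/\dd\tau=\Gamma/Z$ and $\Gamma'/\Gamma=S(u)-\ell\to1+\bw$.
L'H\^opital's rule gives
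\begin{equation}
\frac t\Gamma\to\frac1{(1+\bw)Z_\infty},\qquad
t\dot\tau\to\frac1{1+\bw}. \label{time}
\end{equation}
Since $tH=t\dot\tau\,u$, part (a) of the theorem is proved.

\subsection{The Limit of the Shear}
\label{sec:shear}

Fix $h>0$, and let $\bar e_I$ be the average of $e_I$ over $[\tau,\tau+h]$.
By (\ref{D}) and (\ref{intD}), the averages of $d$ and of the inactive $e_I$
tend to zero. Averaging (\ref{ueq}) and using (\ref{ulim}), we obtain
\begin{equation}
\sum_{I\ \rm active}\bar e_I\,f_I(\eta)\to\ell\langle\xi,\eta\rangle .
\label{avg}
\end{equation}
The averages therefore approach the set of non-negative solutions of
(\ref{balc}) that are supported on active channels.

Equation~(\ref{frame}) shows that $\theta_{ab}/\dot\tau$ has a bounded
$\tau$ derivative, because the entries of $K$ are bounded by its trace. Thus
$|e_{ab}-\bar e_{ab}|\le Ch$. Since $h$ is arbitrary, every limit point of
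the $e_{ab}$ is the off-diagonal part of such a solution.

In rows F and F$'$ no off-diagonal channel is active, so $e_{ab}\to0$. In
the other rows the active channels belong to $\{\rho,1,12,23\}$ if $r=1$,
and to $\{\rho,1,2,23\}$ if $r=2$. Up to positive factors, their coefficient
vectors in (\ref{balc}) are
\begin{gather*}
\rho:(1,1,1),\qquad 1:(1,0,0),\qquad 2:(0,1,0),\\
12:(-1,1,0),\qquad 23:(0,-1,1).
\end{gather*}
Removing either $\rho$ or $23$ from either set leaves three independent
vectors. The channels $\rho$ and $23$ are both active only in the
exceptional cases. In all other cases the solution of (\ref{balc}) is
unique, and so $e_{ab}\to\lambda_{ab}$.

Now $E/\dot\tau^2=\langle u,u\rangle-\sum e_{ab}$ and
$\Theta/\dot\tau\to2$. Consequently
\begin{equation}
\Sigma^2\to1-\frac34\Big(q-\sum_{a<b}\lambda_{ab}\Big)
=1-\frac34\Big(\lambda_\rho+\sum_a\lambda_a\Big), \label{Sig}
\end{equation}
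which is the last column of the table.

In an exceptional case the non-negative solutions form a segment. One end
has $\lambda_\rho=0$ and is given by row B$'$ or C$'$. The other has
$\lambda_{23}=0$ and is given by the formulas of row B at $w=5/9$, or of row
C at $w=3/7$. Evaluating (\ref{Sig}) at the two ends gives the intervals in
part (b). Convergence for uncoupled fluids is proved in the Appendix. Part
(c) follows, since all the limiting values outside rows F and F$'$ are
positive.

\subsection{The Return to the FLRW Form}

Suppose that $w<1/3$. In row F we have $\tau=\frac12\ln V$, so
Eq.~(\ref{time}) shows that $a/t^{2/[3(1+w)]}$ has a finite positive limit.

Since $\Sigma\to0$, every constant covector obeys $|p|=a^{-1+o(1)}$.
Therefore
\[
\tr K\le\sum_\x\nu_\x|p^\x|\le a^{-4+o(1)} .
\]
Put $|\sigma|^2=\tr(\sigma^2)$. The trace-free part of (\ref{evol}) gives
\[
\frac{\dd}{\dd t}\left(V^2|\sigma|^2\right)=2V^2\tr(\sigma K)
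\le2V^2|\sigma|\tr K,
\]
and hence
\begin{equation}
V|\sigma|\le C+\int_{t_0}^tV\tr K\,\dd t . \label{sigint}
\end{equation}
It follows that $t|\sigma|\le a^{3w-1+o(1)}$, so $|\sigma|$ is integrable in
$t$.

For any fixed non-zero vector $z$, the logarithmic derivative of
$a^{-2}g_{ij}z^iz^j$ is bounded by $2|\sigma|$. Thus $a^{-2}g_{ij}$ has a
positive definite limit. This improves the bound on the momenta to
$|p^\x|\le C/a$. A second use of (\ref{sigint}) gives $\Sigma=O(a^{3w-1})$,
and part (d) is proved.

We can now treat the model (\ref{cpa}) with non-zero relative flow. Every
solution that exists for all future time, in particular every solution
satisfying (\ref{small}), approaches the Einstein--de Sitter metric.

The velocities follow from $|p^\x|=\mu^\x\gamma_\x v_\x$. Since
$\mu^\n\ge m$, we have $\gamma_\n v_\n=O(1/a)$. For the radiation,
\[
a\mu^\s=\tfrac43\kappa_\s\cN_\s^{1/3}\gamma_\s^{-1/3}+O(a^{-2}),
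\]
where the last term is non-negative. Since $a|p^\s|$ has a positive limit,
$v_\s\gamma_\s^{2/3}$ is bounded. The last term is then negligible, and
$v_\s$ tends to a limit in $(0,1)$.

As a result, $a^4K^i{}_j$ tends to a matrix of rank one with positive trace.
Integrating the trace-free part of (\ref{evol}) with $a\sim{\rm const}\times
t^{2/3}$ gives
\begin{equation}
\sigma^i{}_j=3t\left(K^i{}_j-\tfrac13\delta^i{}_j\tr K\right)+o(ta^{-4}).
\end{equation}
Hence $a\Sigma$ has a finite positive limit, and the rate in part (d) is
attained. This proves the return to isotropy seen numerically in
Ref.~\cite{CPA}, and extends it to large and non-diagonal initial shear.

\subsection{Uncoupled Fluids and the Two-fluid Conjectures}
\label{sec:unc}

Finally, take $\rho=\sum_\x\rho_\x$ with $\rho_\x=\kappa_\x n_\x^{1+w_\x}$.
All expanding solutions then exist forever. The speed of each fluid is
determined by
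\begin{equation}
v_\x\gamma_\x^{1-w_\x}
=\frac{|p^\x|V^{w_\x}}{(1+w_\x)\kappa_\x\cN_\x^{w_\x}} . \label{speed}
\end{equation}
The left side increases from $0$ to $\infty$ with $v_\x$. Its logarithmic
derivative is at least $1$ with respect to $v_\x$, and at least $1-w_\x$
with respect to $\gamma_\x$.

For a tilted fluid ($p^\x\ne0$), the quantities $\ln|p^\x|$ and $\ln V$, and
the frame components of $p^\x/|p^\x|$, have bounded $\tau$ derivatives. By
(\ref{speed}), so do $\ln v_\x$ and $\ln\gamma_\x$. Thus all the $e_I$, as
well as $d$ and $K_{ab}/\dot\tau^2$, are Lipschitz in $\tau$. The averaging
argument of Sec.~\ref{sec:shear} now applies to every channel.

Let $r=1$ and let all the fluids be tilted, as is automatic for two fluids
in relative motion. Then every $e_I$ converges. The limit is $\lambda_I$,
except that in the exceptional case it is a point of the segment described
above (see the Appendix). In that case we use $\lambda_I$ to denote this
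point.

Write $\ex^{-\beta_1}b_\x=\cN_\x|p^\x|$, with constants $b_\x>0$, and put
$J=\ex^{-\beta_1}/V$. Then
\begin{equation}
K_{11}=J\sum_\x b_\x v_\x,\quad
\rho_\x=Jb_\x\frac{1-v_\x^2}{(1+w_\x)v_\x}. \label{Krho}
\end{equation}
If $w<1/3$, part (d) and Eq.~(\ref{speed}) show that $v_\x$ tends to $0$, to
a value in $(0,1)$, or to $1$, according as $w_\x<1/3$, $w_\x=1/3$ or
$w_\x>1/3$.

If $w\ge1/3$, then $\xi_1=2\bw$, and the logarithm of the right side of
(\ref{speed}) is $2(w_\x-\bw)\tau+o(\tau)$. So $v_\x\to1$ whenever
$w_\x>\bw$. Any remaining fluids have $w_\x=w=\bw$, and their speeds are
increasing functions of the single variable $\zeta=\ex^{-\beta_1}V^w$. By
(\ref{Krho}),
\[
\rho/K_{11}=[1+o(1)]\,\mathcal R(\zeta)+o(1),
\]
where $\mathcal R$ is the same ratio evaluated with the stiffer fluids at
unit speed. This function decreases strictly from $\infty$ to $0$. Since
$\rho/K_{11}\to\lambda_\rho/\lambda_1$ in $[0,\infty]$, the variable $\zeta$
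converges in $[0,\infty]$, and every speed converges.

The individual energy densities are
\[
E_\x=Jb_\x\frac{1+w_\x v_\x^2}{(1+w_\x)v_\x},
\]
so the fractions $E_\x/E$ converge as well. When $w\le1/3$ and the softest
speeds tend to zero, this follows from (\ref{speed}): the ratios of these
speeds converge, and they are negligible compared with all other speeds.
Thus the whole Hubble-normalized state tends to a single point.

For two fluids the momentum constraint gives $b_1=b_2$. When $w>1/3$,
Eq.~(\ref{Krho}) then yields
\begin{equation}
v_1v_2\to\frac{\lambda_1}{\lambda_1+(1+w)\lambda_\rho}.
\end{equation}
This equals $(3w-1)/(5w+1)$ in row A. In row B with $w\le3/5$ it equals
$(1-w)(15w-7)/(18w-25w^2-1)$.

The variables of Refs.~\cite{SU,Sandin} are related to ours by
$\Sigma_A^2=3\theta_{12}^2/\Theta^2$ and, when $\Sigma_A\neq0$,
$\Sigma_C^2=3\theta_{23}^2/\Theta^2$. Their three classes of data are
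therefore our three classes with $r=1$. Rows F, A, B and B$'$ are their
Friedmann, locally rotationally symmetric, twisting and $G_{11}$ fixed
points. Our exceptional segment gives their additional family at $w=5/9$.
Every two-fluid orbit thus converges to one fixed point of the predicted
type. This proves the future-attractor conjectures of Sec.~5.1 of
Ref.~\cite{SU} and Conjectures 4.1--4.3 of Ref.~\cite{Sandin}, including the
bifurcation values.

\section{Closing Remarks}
\label{sec:close}

We set out to decide when the anisotropy caused by relative flow is
temporary. If one constituent is softer than radiation, the metric always
returns to the FLRW form. Within the admissible class, no further fluid,
coupling, entrainment or choice of flow directions can prevent this. The
late-time behavior found in Ref.~\cite{CPA} is therefore independent of the
special initial data used there.

For matter stiffer than radiation, the geometry of the flows decides the
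outcome. For generic shear and $w\ge w_c$, the exponents $\lim tH_a$ are
\[
\left(\tfrac57,\tfrac37,\tfrac17\right),\qquad
\left(\tfrac35,\tfrac35,\tfrac15\right),\qquad
\left(\tfrac12,\tfrac12,\tfrac12\right)
\]
for $r=1$, $2$ and $3$. The kinetic stress of the flows increases the
expansion rate in the directions that they occupy. Only when they occupy all
three can the rates become equal. Since $r=3$ is generic for four or more
fluids, the lasting anisotropy of the two-fluid models is a consequence of
having few constituents.

Several questions remain. For coupled fluids in the two exceptional cases,
we have determined the exponents but have only confined the shear to an
interval. We have not considered the approach to the initial singularity,
nor dissipative exchange between the fluids, which would destroy the
conserved momenta. Our results also concern homogeneous solutions only.
Coupled flows can suffer a two-stream instability \cite{TS}, and
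Table~\ref{tab} identifies the late-time backgrounds on which that
instability would have to be studied.

\section*{Appendix: The exceptional values}

We show that all the $e_I$ converge for uncoupled fluids in the exceptional
cases. Here $\bw=w$, and there are four active channels, all anchored.

Let $G$ be the block $(g^{ij})_{i,j\le r}$, and let
$X=(G,\beta_{r+1},\dots,\beta_3)$. Since $G^{11}=\ex^{-2\beta_1}$ and
$\det G=\ex^{-2(\beta_1+\dots+\beta_r)}$, the point $X$ determines $\beta$,
$V$ and all the $|p^\x|$. Define
\begin{equation}
U(X)=\sum_\x V^2E_\x+\sum_{a=r}^2c_a^2\,\ex^{2(\beta_a-\beta_{a+1})}.
\end{equation}
The fluid terms can be written as
\begin{align}
V^2E_\x=\max_{0\le v\le1}\Big[&\cN_\x V|p^\x|v \label{max}\\
&+\kappa_\x\cN_\x^{1+w_\x}V^{1-w_\x}(1-v^2)^{(1+w_\x)/2}\Big].\nonumber
\end{align}
Indeed, the bracket is strictly concave in $v$, and its stationarity
condition is Eq.~(\ref{speed}).

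Rescale by $\tilde G=\ex^{2\xi_1\tau}G$ and $\tilde\beta=\beta-\xi\tau$, so
that $\langle\xi,\tilde\beta\rangle=0$. Then
$\ex^{-2\ell\tau}U(X)=U_\tau(\tilde X)$, where $U_\tau$ is obtained from $U$
by replacing $\kappa_\x$ with $\kappa_\x\ex^{-2(w_\x-w)\tau}$. As
$\tau\to\infty$, $U_\tau$ and its first derivatives converge uniformly on
compact sets to those of a function $U_\infty$. In this limit each stiffer
fluid contributes $\cN_\x V|p^\x|$.

We first show that $\tilde X$ stays in a compact set. Take the weights at
the midpoint of the segment, so that all four are positive. By
(\ref{anchor}) and the upper bound on $Z$, each active $f_I(\tilde\beta)$ is
bounded above. But $\sum\lambda_If_I(\tilde\beta)=0$, so each is also
bounded below. These forms span the dual of $\mathbb R^3$, and hence
$\tilde\beta$ is bounded. The second estimate in (\ref{lower}) gives
$V|p^\x|\le C\ex^{2\ell\tau}$, which bounds $\tilde G$ from above. Its
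determinant is bounded below, and compactness follows.

Next we identify the limit points. All variations of $X$ are obtained by
letting $\delta F\,F^{-1}$ have diagonal entries $\eta_a$ and, when $r=2$, a
$21$ entry $\epsilon$. For $r=1$ put $\epsilon=0$. Differentiating
(\ref{max}) at the maximizing speed gives
\begin{equation}
\frac{\delta U_\tau}{Z^2}=2\sum_{I\ \rm active}f_I(\eta)e_I
-S(\eta)d-\epsilon\frac{K_{12}}{\dot\tau^2}. \label{var}
\end{equation}
When $r=2$, the $12$ component of (\ref{frame}) is
\[
\frac{\dd}{\dd t}(V\theta_{12})=V\left[K_{12}+(H_1-H_2)\theta_{12}\right].
\]
We know that $\theta_{12}/\dot\tau\to0$, since this channel is inactive. So
the averages of $K_{12}/\dot\tau^2$ tend to zero. Together with
(\ref{avg}), this shows that the averages of (\ref{var}) tend to zero
whenever $\langle\xi,\eta\rangle=0$. The right side is Lipschitz in $\tau$,
so it tends to zero pointwise. Every limit point of $\tilde X$ is therefore
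a critical point of $U_\infty$ on the hypersurface
$\langle\xi,\beta\rangle=0$.

Take two such points, and choose a basis that diagonalizes both of their
matrices $G$. Join the points by interpolating linearly the logarithms of
the diagonal entries and the $\beta_a$ with $a>r$. Along this path
$\ln\det G$, $\ln V$ and $\langle\xi,\beta\rangle$ are affine; for $r=2$ the
last assertion uses $\xi_1=\xi_2$. The path thus stays on the hypersurface.

For each fixed non-zero $p$ in the span of the momenta, $|p|^2$ is a sum of
exponentials of the path parameter, so $\ln|p|$ is convex. Each fluid term
of $U_\infty$ is then a maximum of convex functions, and is convex. The
twist terms are log-convex. This is immediate for $r=1$, and for $r=2$ it
follows from
\[
2(\beta_2-\beta_3)=\ln|\dd x^1|^2-\ln\det G-2\beta_3 .
\]

So $U_\infty$ is convex along the path, with zero derivative at both ends,
and must be constant. Each of its convex summands is then affine. A positive
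function that is both affine and log-convex is constant, so the $23$ twist
term takes the same value at all limit points.

Along the solution this term equals $Z^2e_{23}$. Since $Z\to Z_\infty>0$, we
conclude that $e_{23}$ converges. All limit points of the $e_I$ lie on the
segment, and $\lambda_{23}$ is a coordinate on it. Hence every $e_I$
converges, and so does $\Sigma^2$.

\end{document}
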